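\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\w}{\bar{\omega}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Lie}{Lie}

\title{Zero-cycles on projective varieties\\ and torsors on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the Gille--Semenov theorem on degrees of
zero-cycles. The norm principle is replaced by one explicit torsor on $\pp^1$
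and the Riemann--Roch inequality in rank two. The cases of quadrics, maximal
orthogonal Grassmannians, and $\E_6$- and $\E_7$-varieties follow without the
classification of Tits indices.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ which is anisotropic,
that is, has no $k$-point. Gille and Semenov \cite[Theorem~2.10]{GS08} showed
that the image of
$$\deg\colon\CH_0(X)\to\zz$$
lies in $p\zz$ whenever the points of $X$ are governed, in a precise sense, by
the parabolic subgroups of a reductive group. This note gives a simpler proof of
their result, which is Theorem~\ref{main} below.

The model case is Springer's theorem on quadratic forms under extensions of odd
degree. The criterion also covers a theorem of Bayer-Fluckiger and Lenstra
\cite{BFL90}, a theorem of Rost on $\E_6$, and the varieties of type $7$ for
groups of type $\E_7$.

The proof in \cite{GS08} is a deduction from three results of Merkurjev
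\cite[Lemma~3.4, Theorem~5.6, Proposition~5.8]{Me96}, and its difficulty lies in
the Gille--Merkurjev norm principle. The usual route to that principle
\cite{Gi97} analyses torsors over complete fields by Bruhat--Tits theory, extends
torsors from $k(t)$ to the affine line, and applies the theorem of Raghunathan
and Ramanathan \cite{RR84}. Recent work on norm principles \cite{Sc26} takes it
as an input.

We use none of these results. A parabolic subgroup defined over a finite
extension $k(a)$ provides cocharacters over $k(a)$. With one of them we modify
the trivial torsor on $\pp^1_{\bar k}$ at the conjugates of $a$. The new torsor
has a canonical parabolic reduction, and the value of this reduction at infinity
is the required parabolic subgroup over $k$. Special cocharacters, residues and
$R$-equivalence do not occur. Besides the definition of Tits algebras, the proof
needs only the basic structure of reductive groups and elementary facts about
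vector bundles on $\pp^1$.

Several of the ideas are old. Viewing a finite extension as a point of the line
and reading off the norm elsewhere is the device behind the norm principle
itself, and Lemma~\ref{norm} is a variant of Lemma~3.4 and Theorem~5.6 of
\cite{Me96} taken together. Lemma~\ref{split} is a standard property of Tits
algebras \cite{Ti71}. Lemma~\ref{red} consists of Harder's rank one argument
\cite{Ha68} and the uniqueness of the Harder--Narasimhan reduction; compare the
opening section of \cite{MT12}. It is a small part of the classification of
torsors on $\pp^1$ \cite{Gr57}, \cite{Ha68}, \cite{An17}, the rest of which is
not needed. Our contribution is the direct passage from this lemma to the
theorem. All three lemmas are proved in full.

\section{Norms of coweights and proof of the theorem}

\begin{ntt}
Throughout, $k$ is a perfect field, $\Gamma=\mathrm{Gal}(\bar k/k)$, and
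$\Gamma_K$ is the absolute Galois group of an extension $K$ of $k$. The
assumption $\mathrm{char}\,k\ne2,3$ of \cite{GS08} is not needed in this section.
Let $G$ be a connected reductive $k$-group with derived group $G'$ and adjoint
group $H$. Let $\widetilde G$ be the simply connected cover of $G'$, and $C$ its
center. Over any field we identify the parabolic subgroups of these four groups.

Fix a maximal torus and a Borel subgroup $S\subset B\subset H_{\bar k}$, with
simple roots $\Delta$. The {\it type} of a parabolic subgroup is a subset of
$\Delta$, the type of $B$ being empty. The fundamental coweights $\w_i^\vee$,
$i\in\Delta$, form a basis of the cocharacter lattice $S_*$. We let $\Gamma$ act
on $\Delta$ and $S_*$ by the $*$-action: apply $\tau\in\Gamma$, then conjugate
$(\tau S,\tau B)$ back to $(S,B)$.
\end{ntt}

\begin{ntt}[Class of a cocharacter]
The $\Gamma$-module $C_*=\mathrm{Hom}(\mu_m,C)$, where $m$ kills $C$, is the
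quotient of $S_*$ by the coroot lattice. The Weyl group acts trivially on it.
Hence every cocharacter $\lambda$ of $H_{\bar k}$ has a well-defined {\it class}
$[\lambda]\in C_*$, obtained by conjugating $\lambda$ into $S$, and
$[\tau\lambda]=\tau[\lambda]$ for $\tau\in\Gamma$.

We write $P(\lambda)$ for the parabolic subgroup of those $h\in H$ for which
$\lambda(u)h\lambda(u)^{-1}$ is regular at $u=0$. If $\nu\in S_*$ is dominant,
then $P(\nu)$ contains $B$, its roots are the $\alpha$ with
$\pair\alpha\nu\ge0$, and its type is $\{\alpha\in\Delta:\pair\alpha\nu=0\}$.
\end{ntt}

\begin{ntt}[Set $R(K)$]
Let $R(K)\subset C_*^{\Gamma_K}$ be the set of classes of the
$\Gamma_K$-invariant coweights
$$\sum_{i\in\Delta\setminus\Theta}m_i\w_i^\vee,\qquad m_i\in\zz,$$
where $\Theta$ runs over the types of parabolic subgroups defined over $K$. This
set is stable under multiplication by integers.
\end{ntt}

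\begin{ntt}[Sets $X(\varphi)$ and $\Omega(\varphi)$]\label{sets}
We recall the data of \cite{GS08}. Fix an exact sequence of reductive $k$-groups
$1\to G_1\to G\overset{f}{\to}\gm\to1$. Put $Z'=G/G'$, and let $Z$ and $\mu$ be
the centers of $G$ and $G'$. The map $f$, the sequence $1\to\mu\to Z\to Z'\to1$
and the map $C\to\mu$ induce homomorphisms of $\Gamma$-modules
$$\zz\overset{f_*}{\longleftarrow}Z'_*\overset{\partial}{\longrightarrow}
\mu(-1)\overset{\gamma}{\longleftarrow}C_*,$$
where $\mu(-1)=\mathrm{Hom}(\mu_m,\mu)$. For a cocharacter $\varphi\in\zz$ of
$\gm$ put
$$X_K(\varphi)=\{c\in C_*^{\Gamma_K}:\ \gamma(c)=\partial(z)
\text{ and }f_*(z)=\varphi\text{ for some }z\in(Z'_*)^{\Gamma_K}\}.$$
A subset $\Theta\subset\Delta$ belongs to $\Omega_K(\varphi)$ if $X_K(\varphi)$
meets the subgroup generated by the sums $\sum_{i\in I}[\w_i^\vee]$, where $I$
runs over the $\Gamma_K$-orbits in $\Delta\setminus\Theta$. Thus, by definition,
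\begin{equation}\label{dict}
\begin{array}{c}
G'\text{ has a parabolic $K$-subgroup}\\
\text{whose type lies in }\Omega_K(\varphi)
\end{array}
\iff R(K)\cap X_K(\varphi)\ne\emptyset.
\end{equation}
\end{ntt}

\begin{ntt}[Tits homomorphism]\label{tits}
For every $\Gamma$-invariant dominant weight $\omega$ there are a central simple
$k$-algebra $A_\omega$ and a $k$-homomorphism
$\widetilde G\to\mathrm{GL}_1(A_\omega)$ which over $\bar k$ becomes the
irreducible representation of highest weight $\omega$. The rule
$\omega|_C\mapsto[A_\omega]$ defines the Tits homomorphism
$\beta_k\colon C^{*\Gamma}\to\mathrm{Br}(k)$, see \cite{Ti71}; similarly one has
$\beta_K$. If $\Delta$ has no multiple edges, we identify roots with coroots.
This identifies $C_*$ with the character group $C^*$, and $[\w_i^\vee]$ with the
restriction $\w_i|_C$ of the $i$-th fundamental weight.
\end{ntt}

\begin{ntt}[Degree of a reduction]
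Let $E$ be a Zariski locally trivial $H$-torsor on $\pp^1_{\bar k}$. A
{\it reduction} of $E$ is a section $s$ of $E/B$, or equivalently a $B$-subtorsor
$E_s\subset E$. A $B$-module $M$ gives an associated vector bundle $E_s(M)$. The
{\it degree} $d(s)\in S_*$ is defined by
$$\pair{\chi}{d(s)}=\deg E_s(\chi)\quad\text{for all characters $\chi$ of $B$}.$$
\end{ntt}

The theorem will follow from three lemmas.

\begin{lem}\label{split}
If $\Delta$ has no multiple edges, then $\beta_k$ vanishes on $R(k)$.
\end{lem}
\begin{proof}
Let $P\subset\widetilde G$ be a parabolic $k$-subgroup of type $\Theta$, let
$I\subset\Delta\setminus\Theta$ be a $\Gamma$-orbit, and put
$\omega=\sum_{i\in I}\w_i$. By additivity it is enough to show that $A_\omega$ is
split. In the irreducible representation of highest weight $\omega$, a Borel
subgroup of $P_{\bar k}$ stabilizes exactly one line. This line is $P$-stable,
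because $\omega$ is orthogonal to $\Theta$. Being the only $P$-stable line, it is
a $\Gamma$-fixed point of the Severi--Brauer variety of $A_\omega$. So $A_\omega$
is split.
\end{proof}

\begin{lem}\label{red}
Let $E$ be a Zariski locally trivial $H$-torsor on $\pp^1_{\bar k}$.
\begin{enumerate}
\item For every reduction $s_0$ there is a reduction $s$ such that $d(s)$ is
dominant and $[d(s)]=[d(s_0)]$.
\item All reductions of dominant degree have the same degree $\nu$ and induce the
same section of $E/P(\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
In both parts we use that, for a parabolic subgroup $Q\supset B$, an element of
$S_*$ is determined by its pairings with the characters of $Q$ and with the
simple roots in the type of $Q$.

1. Let $2\rho$ be the sum of the positive roots. The integer
$\pair{2\rho}{d(s)}$ is the degree of the subbundle $E_s(\Lie B)$ of the fixed
bundle $E(\Lie H)$, so it is bounded above. Choose $s$ maximizing it subject to
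$[d(s)]=[d(s_0)]$. Suppose that $\pair{\alpha}{d(s)}<0$ for some
$\alpha\in\Delta$.

Let $Q\supset B$ be the parabolic subgroup of type $\{\alpha\}$. The reductions
$s'$ with the same image as $s$ in $E/Q$ are the sections of $E_s\times^BQ/B$.
Since $Q/B\simeq\pp^1$, this is the bundle of lines in a vector bundle $V$ of
rank two, and the $s'$ correspond to the line subbundles $L'\subset V$. As $B$
acts on the tangent line $\Lie Q/\Lie B$ through $-\alpha$, we have
$E_{s'}(-\alpha)\simeq\mathcal{H}om(L',V/L')$. Hence
$$\pair{\alpha}{d(s')}=2\deg L'-\deg V.$$
Twist $V$ so that the subbundle corresponding to $s$ has degree $0$. Then
$\deg V>0$, and Riemann--Roch gives $h^0(V(-1))\ge\deg V>0$. So some $L'$ has
degree $m>0$. For the corresponding $s'$ we have
$$d(s')=d(s)+m\alpha^\vee,$$
since the two sides agree on $\alpha$ and on the characters of $Q$. The class is
unchanged and the pairing with $2\rho$ has grown by $2m$, a contradiction.

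2. Let $s$ and $s'$ have dominant degrees $\nu$ and $\nu'$, and consider
$$E_s(\Lie P(\nu))\hookrightarrow E(\Lie H)\twoheadrightarrow
E_{s'}(\Lie H/\Lie P(\nu')).$$
The left bundle is an iterated extension of line bundles of degree $\ge0$, and
the right one of line bundles of degree $<0$. So the composite is zero, and by
symmetry $E_s(\Lie P(\nu))=E_{s'}(\Lie P(\nu'))$.

Two parabolic subgroups with the same Lie algebra are equal: they share a maximal
torus and have the same roots. Apply this in each fibre. The standard parabolic
subgroups $P(\nu)$ and $P(\nu')$ are conjugate, hence equal, and since $P(\nu)$
is its own normalizer, $s$ and $s'$ induce the same section of $E/P(\nu)$.
Therefore $\nu$ and $\nu'$ agree on the characters of $P(\nu)$. Both vanish on
its type, so $\nu=\nu'$.
\end{proof}

For a finite extension $K\subset\bar k$ of $k$ and a $\Gamma_K$-invariant element
$c$ of a $\Gamma$-module, put $N(c)=\sum_{\tau\in\Gamma/\Gamma_K}\tau c$.

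\begin{lem}\label{norm}
Every $c\in R(K)$ is the class of a cocharacter of $H$ defined over $K$, and
$N(c)\in R(k)$.
\end{lem}
\begin{proof}
Let $c$ come from a parabolic $K$-subgroup $P$ of type $\Theta$ and a
$\Gamma_K$-invariant coweight orthogonal to $\Theta$. Choose a maximal $K$-torus
of $P$ and a Borel subgroup of $P_{\bar k}$ containing it. They turn the coweight
into a cocharacter $\lambda$ of this torus. The usual action and the $*$-action
of $\Gamma_K$ on its cocharacters differ by elements of the Weyl group of $P$,
and these fix $\lambda$. So $\lambda$ is defined over $K$, and $[\lambda]=c$.

Write $K=k(a)$, and let $(a_j,\lambda_j)$, $1\le j\le[K:k]$, be the Galois
conjugates of $(a,\lambda)$. The $a_j$ are distinct. For $x\in\pp^1(\bar k)$
define $g_x\in H(\bar k(t))$ by
$$g_{a_j}=\lambda_j(t-a_j)^{-1},\qquad g_x=1\ \text{ for all other }x.$$
For nonempty open $U\subset\pp^1_{\bar k}$ put
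\begin{equation}\label{torsor}
E(U)=\bigcap_{x\in U(\bar k)}g_xH(\OO_x)\ \subset\ H(\bar k(t)),
\end{equation}
where $\OO_x$ is the local ring at $x$. This is the sheaf of sections of an
$H$-torsor $E$, which is trivialized near $x$ by $g_x$.

\begin{claim}
The torsor $E$ has a reduction $s_0$ with $[d(s_0)]=N(c)$.
\end{claim}

The group $B\cap P(\lambda_j)$ contains a maximal torus of $H$. So there is
$h\in P(\lambda_j)(\bar k)$ such that $\lambda_j'=h^{-1}\lambda_jh$ takes values
in $B$. With $u=t-a_j$, the definition of $P(\lambda_j)$ gives
$$\lambda_j'(u)\lambda_j(u)^{-1}=h^{-1}\cdot\lambda_j(u)h\lambda_j(u)^{-1}
\in H(\OO_{a_j}).$$
Hence replacing each $\lambda_j$ by $\lambda_j'$ does not change $E$. After this
replacement, formula \eqref{torsor} with $B$ in place of $H$ defines a reduction
$s_0$, for which
$$E_{s_0}(\chi)=\OO\Bigl(\sum_j\pair{\chi}{\lambda_j'}\,(a_j)\Bigr).$$
Thus $d(s_0)$ is the sum of the projections of the $\lambda_j'$ to $S$. Each
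projection is conjugate to $\lambda_j$, so $[d(s_0)]=\sum_j[\lambda_j]=N(c)$.
This proves the Claim.

By Lemma~\ref{red}(1) there is a reduction $s$ of dominant degree $\nu$ with
$[\nu]=N(c)$. The original elements $g_x$ satisfy $\tau(g_x)=g_{\tau x}$ for
$\tau\in\Gamma$. So $\Gamma$ acts semilinearly on $E$, and on the fibre
$E_\infty=H_{\bar k}$ this is the usual action. Viewing $H/B$ as the $k$-variety
of Borel subgroups, we get an action on reductions, and $d(\tau s)=\tau\nu$ by
the definition of the $*$-action. This degree is again dominant. By
Lemma~\ref{red}(2), both $\nu$ and the section of $E/P(\nu)$ induced by $s$ are
$\Gamma$-invariant. The value of this section at $\infty$ is a parabolic subgroup
of $H$ defined over $k$, and $\nu$ is orthogonal to its type. Hence
$N(c)=[\nu]\in R(k)$.
\end{proof}

\begin{thm}[Gille and Semenov]\label{main}
Suppose that $\Delta$ has no multiple edges. Let $p$ be a prime and $X$ a smooth
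projective $k$-variety with $X(k)=\emptyset$. Suppose that for all field
extensions $K/k$ and all $\varphi\in\zz$ prime to $p$:
\begin{enumerate}
\item if $0\in\beta_K(X_K(\varphi))$ and some parabolic $K$-subgroup of $G'$ has
its type in $\Omega_K(\varphi)$, then $X(K)\ne\emptyset$;
\item if $X(K)\ne\emptyset$, then some parabolic $K$-subgroup of $G'$ has its
type in $\Omega_K(\varphi)$.
\end{enumerate}
Then every zero-cycle on $X$ has degree divisible by $p$.
\end{thm}
\begin{proof}
Otherwise $X(K)\ne\emptyset$ for some finite extension $K/k$ of degree $n$ prime
to $p$. By condition~2 and \eqref{dict} there is $c\in R(K)\cap X_K(1)$. Choose
$z\in(Z'_*)^{\Gamma_K}$ with $\gamma(c)=\partial(z)$ and $f_*(z)=1$. Then
$\gamma(N(c))=\partial(N(z))$ and $f_*(N(z))=n$, so $N(c)\in X_k(n)$.
Lemma~\ref{norm} gives $N(c)\in R(k)$, and Lemma~\ref{split} gives
$\beta_k(N(c))=0$. By \eqref{dict}, condition~1 applies to the field $k$ and
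$\varphi=n$. Hence $X(k)\ne\emptyset$, contrary to the hypothesis.
\end{proof}

\section{Applications}

In \cite{GS08} the hypotheses of the theorem are checked case by case, using
Clifford groups, Albert algebras, gifts and the tables of Tits indices. The four
applications also follow together from Lemma~\ref{norm}. Here $\Delta$ may have
multiple edges.

Call a dominant $\eta\in S_*$ {\it minuscule} if $\pair\alpha\eta\in\{0,\pm1\}$
for all roots $\alpha$. For $\Gamma$-invariant $\eta$, let $X_\eta$ be the
$k$-variety of parabolic subgroups conjugate to $P(\eta)$. We use two standard
facts, which were not needed for the theorem.
\begin{itemize}
\item Every class in $C_*$ contains exactly one minuscule coweight, zero being
allowed \cite[Ch.~VIII, \S7, no.~3]{Bo75}.
\item A maximal $k$-split torus of $H$ is a maximal torus of a split reductive
$k$-subgroup whose roots are the relative roots $\alpha$ such that $2\alpha$ is
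not a relative root \cite[Th\'eor\`eme~7.2]{BT65}.
\end{itemize}

\begin{cor}\label{minus}
Let $\eta$ be a $\Gamma$-invariant minuscule coweight whose class has order a
power of $p$. If $X_\eta$ is anisotropic, then
$\deg(\CH_0(X_\eta))\subset p\zz$.
\end{cor}
\begin{proof}
Suppose that $X_\eta(K)\ne\emptyset$ with $n=[K:k]$ prime to $p$. Then
$[\eta]\in R(K)$, so $n[\eta]\in R(k)$ by Lemma~\ref{norm}, and therefore
$[\eta]\in R(k)$. By the same lemma, $[\eta]$ is the class of a $k$-cocharacter
$\lambda$. Choose $\lambda$ so as to minimize the sum $q(\lambda)$ of the squares
of its weights on $\Lie H$, counted with multiplicity. Take a maximal $k$-split
torus containing its image. On the cocharacters of this torus, $q$ is a positive
definite quadratic form.

Suppose that the largest weight $m=\pair\alpha\lambda$, with $\alpha$ a relative
root, is at least $2$. Then $2\alpha$ is not a relative root, so the split
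subgroup above provides a coroot $\alpha^\vee$ defined over $k$. It factors
through a homomorphism $\mathrm{SL}_2\to H$, whence $[\alpha^\vee]=0$. The
reflected cocharacter $\lambda-m\alpha^\vee$ is conjugate to $\lambda$, and
$\lambda-\alpha^\vee$ lies strictly between the two. By convexity
$q(\lambda-\alpha^\vee)<q(\lambda)$, which is impossible.

So all weights of $\lambda$ lie in $\{0,\pm1\}$. Thus $\lambda$ is conjugate to
$\eta$ over $\bar k$, and $P(\lambda)$ is a $k$-point of $X_\eta$, a
contradiction.
\end{proof}

In the next two corollaries $\mathrm{char}\,k\ne2$, and $(A,\sigma)$ is a central
simple $k$-algebra of degree $2n\ge4$ with an orthogonal involution. We take
$H=\mathrm{PGO}^+(A,\sigma)$, so that $C_*$ has order $4$, and use the standard
coordinates for $\mathrm{D}_n$.

\begin{cor}[Springer's theorem]
If the variety $X$ of $2n$-dimensional isotropic right ideals of $A$ is
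anisotropic, then $\deg(\CH_0(X))\subset2\zz$. For split $A$, when $X$ is a
quadric, equality holds.
\end{cor}
\begin{proof}
Apply Corollary~\ref{minus} to $\eta=(1,0,\dots,0)$. On a quadric, a line cuts
out a zero-cycle of degree $2$.
\end{proof}

\begin{cor}[Bayer-Fluckiger and Lenstra]
Write $Y$ for the variety of isotropic right ideals of dimension $2n^2$ in $A$.
If $X=Y\times\mathrm{Spec}\,k[t]/(t^2-\mathrm{disc}(\sigma))$ is anisotropic,
then $\deg(\CH_0(X))\subset2\zz$.
\end{cor}
\begin{proof}
If the discriminant is not a square, every residue field of $X$ contains a
quadratic extension of $k$. Otherwise $X$ is a disjoint union of copies of the
two varieties $X_\eta$ with $\eta=(\frac12,\dots,\frac12,\pm\frac12)$, and
Corollary~\ref{minus} applies.
\end{proof}

\begin{cor}[Rost for $\E_6$; Gille and Semenov for $\E_7$]
Let $X$ be the variety of maximal parabolic subgroups of $H$ attached to the
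vertex $i$, in Bourbaki's numbering, and suppose that $X$ is anisotropic.
\begin{enumerate}
\item If $H$ has type $^1\E_6$ and $i\in\{1,6\}$, then
$\deg(\CH_0(X))\subset3\zz$.
\item If $H$ has type $\E_7$ and $i=7$, then $\deg(\CH_0(X))\subset2\zz$. In
particular, no extension of odd degree splits $H$.
\end{enumerate}
\end{cor}
\begin{proof}
The coweight $\w_i^\vee$ is minuscule and $\Gamma$-invariant, and $C_*$ has order
$3$, respectively $2$. Apply Corollary~\ref{minus}.
\end{proof}

\begin{thebibliography}{BFL90}

\bibitem[An17]{An17} J.~Ansch\"utz, {\it A Tannakian classification of torsors on
the projective line}, arXiv:1703.00702.

\bibitem[BFL90]{BFL90} E.~Bayer-Fluckiger, H.~W.~Lenstra, Jr., {\it Forms in odd
degree extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990),
359--373.

\bibitem[BT65]{BT65} A.~Borel, J.~Tits, {\it Groupes r\'eductifs}, Publ. Math.
IH\'ES {\bf 27} (1965), 55--150.

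\bibitem[Bo75]{Bo75} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 7
et 8, Hermann, Paris, 1975.

\bibitem[Gi97]{Gi97} P.~Gille, {\it La R-\'equivalence sur les groupes
alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES
{\bf 86} (1997), 199--235.

\bibitem[GS08]{GS08} P.~Gille, N.~Semenov, {\it Zero-cycles on projective
varieties and the norm principle}, arXiv preprint, January 2008.

\bibitem[Gr57]{Gr57} A.~Grothendieck, {\it Sur la classification des fibr\'es
holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. {\bf 79} (1957),
121--138.

\bibitem[Ha68]{Ha68} G.~Harder, {\it Halbeinfache Gruppenschemata \"uber
vollst\"andigen Kurven}, Invent. Math. {\bf 6} (1968), 107--149.

\bibitem[MT12]{MT12} J.~Martens, M.~Thaddeus, {\it Variations on a theme of
Grothendieck}, arXiv:1210.8161.

\bibitem[Me96]{Me96} A.~Merkurjev, {\it A norm principle for algebraic groups},
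St. Petersburg Math. J. {\bf 7} (1996), 243--264.

\bibitem[RR84]{RR84} M.~S.~Raghunathan, A.~Ramanathan, {\it Principal bundles on
the affine line}, Proc. Indian Acad. Sci. Math. Sci. {\bf 93} (1984), 137--145.

\bibitem[Sc26]{Sc26} F.~Scavia, {\it The norm principle for extended Clifford
groups}, arXiv:2609.30607.

\bibitem[Ti71]{Ti71} J.~Tits, {\it Repr\'esentations lin\'eaires irr\'eductibles
d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. {\bf 247}
(1971), 196--220.

\end{thebibliography}
\end{document}
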